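\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{assum}{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Fully coupled forward-backward stochastic Volterra integral equations and time-inconsistent control problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

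\begin{document}
\maketitle

\begin{abstract}
We study fully coupled forward-backward stochastic Volterra integral equations (FBSVIEs for short) with random coefficients and singular kernels on time intervals of arbitrary length. We prove well-posedness under a monotonicity condition, extending to the stochastic case a result known for deterministic equations. For convolution kernels and coefficients obeying a pointwise quadratic constraint, we give a necessary and sufficient condition for well-posedness on every horizon and in every Hilbert state space. The condition is a deterministic inequality in an exponentially weighted $L^2$-space. It shows that monotonicity suffices precisely when the backward kernels are the forward kernels with an exponential discount. We then consider the equilibrium system of a convex control problem with a general discount function, random coefficients and controlled diffusion. This system is well-posed for all monotone data if and only if the state is one-dimensional or the discount function is time-consistent.
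\end{abstract}

\noindent\textbf{Keywords:} Forward-backward stochastic Volterra integral equation; adapted M-solution; method of continuation; time-inconsistent stochastic control.

\section{Introduction}

A forward-backward stochastic Volterra integral equation (FBSVIE for short) consists of a forward stochastic Volterra equation and a backward one (BSVIE for short). It is \emph{fully coupled} if each of the two involves the solution of the other. A model case is
\begin{equation}\label{model}
\begin{cases}
\displaystyle X(t)=\varphi(t)+\int^t_0K_1(t-s)b(s,\Theta(s))\rd s+\int^t_0K_2(t-s)\sigma(s,\Theta(s))\rd W(s),\\[2mm]
\displaystyle Y(t)=f(t,\Theta(t))=\bE[Y(t)]+\int^t_0Z(t,s)\rd W(s),\\[2mm]
\displaystyle P(t)=\bE_t\Bigl[\int^T_tL_1(s-t)Y(s)\rd s\Bigr],\quad Q(t)=\int^T_tL_2(s-t)Z(s,t)\rd s,
\end{cases}
\end{equation}
where $\Theta=(X,P,Q)$. The last two lines form a BSVIE of Type-II, and the martingale representation in the second line is the defining relation of Yong's \emph{adapted M-solution} \cite{Yo08}. If $\varphi$ is constant and all four kernels equal $1$, then \eqref{model} is the forward-backward stochastic differential equation (FBSDE for short)
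\begin{equation*}
\mathrm{d}X=b(t,\Theta)\rd t+\sigma(t,\Theta)\rd W,\qquad \mathrm{d}P=-f(t,\Theta)\rd t+Q\rd W,\qquad P(T)=0.
\end{equation*}
Lipschitz continuity alone does not make an FBSDE solvable. Hu and Peng~\cite{HuPe95}, Yong~\cite{Yo97}, and Peng and Wu~\cite{PeWu99} obtained well-posedness on every horizon from monotonicity conditions, by the method of continuation.

Coupled FBSVIEs have two main sources. The first is optimal control of stochastic Volterra equations, where they are the optimality systems (see \cite{ChYo07,Yo08,ShWaYo15}). With a discount rate $\lambda$, these systems have $L_i(\tau)=e^{-\lambda\tau}K_i(\tau)$. The second is time-inconsistent control, where open-loop equilibria are described by a flow of FBSDEs, or by a forward equation coupled with a BSVIE (see \cite{HuJiZh12,HuJiZh17,Ha21c}). Under non-exponential discounting, the above relation between the kernels is lost.

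The solvability of such systems on a given horizon is the problem addressed in this paper. The closest earlier result is that of Li, Wang, and Yong~\cite{LiWaYo24}. They proved well-posedness of \emph{deterministic} coupled Volterra equations under a non-local monotonicity condition, by rewriting them as infinite dimensional differential equations. In the stochastic case, results are available for linear-quadratic optimality systems \cite{ChYo07} and for decoupled systems \cite{ShWaYo15,WaYoZh22}, but we are not aware of a counterpart of \cite{LiWaYo24}. For flows of FBSDEs, Hu, Jin, and Zhou~\cite{HuJiZh12} solved some linear equations with a scalar state and left the general problem open. Hamaguchi~\cite{Ha21b} proved solvability in small time.

We obtain three results.
\begin{itemize}
\item Monotone FBSVIEs are well-posed on every finite horizon (Theorem~\ref{theo: monotone}). The coefficients may be random, singular and of non-convolution type, and the driver may depend on both $Z(t,s)$ and $Z(s,t)$.
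\item For \eqref{model}, we determine exactly when a pointwise quadratic constraint on $(f,b,\sigma)$ implies well-posedness on every horizon and in every Hilbert state space (Theorem~\ref{theo: criterion}). For the monotonicity constraint, this happens if and only if $L_i(\tau)=e^{-\lambda\tau}K_i(\tau)$ for some $\lambda$ (Corollary~\ref{coro: rigidity}). The sufficiency part extends to $T=\infty$.
\item For linear dynamics, convex costs and a general discount function, the equilibrium system is well-posed on every finite horizon if the state is scalar. In every higher dimension, both existence and uniqueness fail for suitable data, for \emph{every} time-inconsistent discount function (Theorem~\ref{theo: equilibrium}).
\end{itemize}

Our starting point is Hamaguchi's treatment of infinite horizon BSVIEs \cite{Ha21a}. He replaced It\^o's formula by the orthogonality contained in the notion of M-solution and by Young's inequality in exponentially weighted $L^2$-spaces, and then applied the method of continuation. That paper does not consider the solvability of coupled systems. We use the same orthogonality to split a quadratic functional of an FBSVIE into translates of one deterministic functional. Theorem~\ref{theo: criterion} shows that nothing is lost in this way: whenever the whole class of equations is well-posed, an exponential weight proves it.

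Several other ideas are borrowed. The combination of quadratic constraints with a homotopy is standard in robust control \cite{MeRa97}. So is the construction of multipliers by separation after enlarging the class of systems \cite{BeFoTa90,MeTr93}. The exponential weight is found as an eigenvector in a cone, following Krein and Rutman~\cite{KrRu48}. The special role of dimension one for FBSDEs is known from Ma, Wu, Zhang, and Zhang~\cite{MaWuZhZh15}. Our argument for the equilibrium system is different from theirs and is based on the zeros of the difference of two states.

Section~\ref{section: tools} collects the weighted estimates and the continuation argument. Section~\ref{section: FBSVIE} contains the first two results, and Section~\ref{section: control} the third.

\subsection*{Notation}

$W$ is a one-dimensional Brownian motion with augmented natural filtration $(\cF_t)_{t\geq0}$, and $\bE_t:=\bE[\,\cdot\,|\cF_t]$. ``Adapted'' means progressively measurable. $H$ denotes a real separable Hilbert space, and $C,c$ denote positive constants which may change from line to line.

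For $T\in(0,\infty]$ and $\lambda\in\bR$, let $\bL_\lambda(H)$ be the space of $\cF_T\otimes\mathcal{B}((0,T))$-measurable $H$-valued processes with
\begin{equation*}
\|\xi\|^2_\lambda:=\bE\int^T_0e^{-\lambda t}|\xi(t)|^2\rd t<\infty,
\end{equation*}
and let $\bA_\lambda(H)$ be the subspace of adapted processes. We omit $\lambda$ when it is zero. For $T<\infty$ all these norms are equivalent. The norm of $L^2(\Omega)$ is written $\|\cdot\|_\Omega$.

For $\zeta\in L^2(\cF_T;H)$, we denote by $D_s\zeta$ the adapted integrand in $\zeta=\bE[\zeta]+\int^T_0D_s\zeta\rd W(s)$. Thus
\begin{equation}\label{orth}
\bE\langle\zeta,\zeta'\rangle=\langle\bE[\zeta],\bE[\zeta']\rangle+\bE\int^T_0\langle D_s\zeta,D_s\zeta'\rangle\rd s.
\end{equation}
For $\xi\in\bL_\lambda(H)$ we always take jointly measurable versions of $\bE_t[\xi(t)]$ and $D_s\xi(t)$.

For a kernel $k$ on $(0,\infty)$, put $[k]_p(\rho):=(\int^\infty_0e^{-p\rho\tau}|k(\tau)|^p\rd\tau)^{1/p}$. We write $k\in L^{p,*}$ if this is finite for some $\rho$. In that case $[k]_p(\rho)\to0$ as $\rho\to\infty$. Kernels given on $(0,T)$ are extended by zero.

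\section{Weighted estimates and the method of continuation}\label{section: tools}

The first two lemmas are taken, in slightly different form, from \cite{Ha21a}. We include their short proofs.

\begin{lemm}\label{lemm: Young}
Let $k\geq0$ and $\xi\in\bL_\lambda(H)$. As processes in $t$,
\begin{align*}
\Bigl\|\int^t_0k(t-s)|\xi(s)|\rd s\Bigr\|_\lambda&\leq[k]_1(\tfrac\lambda2)\|\xi\|_\lambda,&
\Bigl\|\Bigl(\int^t_0k(t-s)^2|\xi(s)|^2\rd s\Bigr)^{1/2}\Bigr\|_\lambda&\leq[k]_2(\tfrac\lambda2)\|\xi\|_\lambda,\\
\Bigl\|\int^T_tk(s-t)|\xi(s)|\rd s\Bigr\|_\lambda&\leq[k]_1(-\tfrac\lambda2)\|\xi\|_\lambda,&
\Bigl\|\int^T_tk(s-t)|D_t\xi(s)|\rd s\Bigr\|_\lambda&\leq[k]_2(-\tfrac\lambda2)\|\xi\|_\lambda.
\end{align*}
\end{lemm}

\begin{proof}
Write $e^{-\lambda t/2}=e^{-\lambda(t-s)/2}e^{-\lambda s/2}$. The first three bounds then follow from Young's convolution inequality. By the Cauchy--Schwarz inequality and Fubini's theorem, the square of the fourth norm is at most
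\begin{equation*}
[k]_2(-\tfrac\lambda2)^2\int^T_0e^{-\lambda s}\,\bE\int^s_0|D_t\xi(s)|^2\rd t\rd s,
\end{equation*}
and \eqref{orth} gives the claim.
\end{proof}

\begin{lemm}\label{lemm: continuation}
Let $\Phi$ be a Lipschitz map of a Banach space into itself. Suppose that there is $C>0$ such that, for all $u,u'$ and all $\gamma\in[0,1]$,
\begin{equation}\label{apriori}
\|u-u'\|\leq C\|r\|,\quad\text{where}\quad r:=u-u'-\gamma\{\Phi(u)-\Phi(u')\}.
\end{equation}
Then $I-\Phi$ is a bijection with $C$-Lipschitz inverse. In particular, $\Phi$ has exactly one fixed point.
\end{lemm}

\begin{proof}
If $I-\gamma_0\Phi$ is bijective, its inverse is $C$-Lipschitz by \eqref{apriori}. The equation $u-\gamma\Phi(u)=h$ is equivalent to $u=(I-\gamma_0\Phi)^{-1}(h+(\gamma-\gamma_0)\Phi(u))$. The right-hand side is a contraction if $C\,\mathrm{Lip}(\Phi)|\gamma-\gamma_0|<1$. Hence we pass from $\gamma=0$ to $\gamma=1$ in finitely many steps.
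\end{proof}

The next lemma is a standard estimate for backward equations. It will take care of the argument $Z(t,s)$.

\begin{lemm}\label{lemm: z}
Let $0\leq t<T<\infty$, let $k\in L^2(t,T)$ be deterministic, and let $\zeta,\zeta_0\in L^2(\cF_T;H)$. Suppose that $\zeta=\zeta_0+\int^T_t\alpha(s)\rd s$, where $\alpha$ is adapted and $|\alpha(s)|\leq k(s)|D_s\zeta|$. Then $\|\zeta\|_\Omega\leq C\|\zeta_0\|_\Omega$, where $C$ depends only on an upper bound for $\|k\|_{L^2}$.
\end{lemm}

\begin{proof}
Take $t=t_0<\dots<t_N=T$ with $N\leq4\|k\|^2_{L^2}+1$ and $\int^{t_{j+1}}_{t_j}k^2\leq1/4$. Put
\begin{equation*}
n_j:=\|\zeta-\bE_{t_j}[\zeta]\|_\Omega=\Bigl(\bE\int^T_{t_j}|D_s\zeta|^2\rd s\Bigr)^{1/2}.
\end{equation*}
Since $\zeta-\bE_{t_j}[\zeta]$ is an orthogonal projection of $\zeta_0+\int^T_{t_j}\alpha(s)\rd s$, we have $n_j\leq\|\zeta_0\|_\Omega+\frac12n_j+\|k\|_{L^2}n_{j+1}$. As $n_N=0$, this gives $n_0\leq C\|\zeta_0\|_\Omega$. Finally, $\|\zeta\|_\Omega\leq\|\zeta_0\|_\Omega+\|k\|_{L^2}n_0$.
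\end{proof}

\section{Fully coupled FBSVIEs}\label{section: FBSVIE}

\subsection{Well-posedness under a monotonicity condition}

Let $T<\infty$. We consider the following system, in which $X,Y,Z,\xi,\eta$ take values in $\bR^n$:
\begin{equation}\label{FBSVIE}
\begin{cases}
\displaystyle X(t)=\varphi(t)+\int^t_0b(t,s,\Theta(s),Y(s))\rd s+\int^t_0\sigma(t,s,\Theta(s),Y(s))\rd W(s),\\[2mm]
\displaystyle \xi=\varphi_T+\int^T_0b_T(s,\Theta(s),Y(s))\rd s+\int^T_0\sigma_T(s,\Theta(s),Y(s))\rd W(s),\qquad\eta=G(\xi),\\[2mm]
\displaystyle Y(t)=\psi(t,\Theta(t),\eta)+\int^T_tg(t,s,\Theta(t),\Theta(s),Y(s),Z(t,s),Z(s,t))\rd s-\int^T_tZ(t,s)\rd W(s).
\end{cases}
\end{equation}
Here $\Theta=(X,P,Q)$, with
\begin{equation*}
P(t):=\bE_t\Bigl[\ell_1(t)\eta+\int^T_tL_1(s,t)Y(s)\rd s\Bigr],\qquad Q(t):=\ell_2(t)D_t\eta+\int^T_tL_2(s,t)Z(s,t)\rd s,
\end{equation*}
for matrices $\ell_i,L_i$ with $n$ columns and any number of rows. The variable $\xi$ equals $X(T)$ when $(\varphi_T,b_T,\sigma_T)$ are the values of $(\varphi,b,\sigma)$ at $t=T$. We keep it separate because $X(T)$ need not exist for singular kernels. In the absence of terminal coupling, $\varphi_T,b_T,\sigma_T,\ell_1,\ell_2,G$ are all zero.

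\begin{assum}\label{assum: Lipschitz}
All coefficients are jointly measurable and may be random. There are $k_1\in L^1(0,T)$ and $k_2\in L^2(0,T)$ such that the following hold.
\begin{itemize}
\item[(i)] $b,\sigma,b_T,\sigma_T,g$ are adapted in $s$. The matrices $\ell_i(t),L_i(s,t)$ are adapted in $t$. The data $\psi,G,\varphi_T$ are $\cF_T$-measurable.
\item[(ii)] $b$, $\sigma$ and $b_T$ are Lipschitz in the unknowns with constants $k_1(t-s)$, $k_2(t-s)$ and $k_2(T-s)$, respectively. The maps $\sigma_T,\psi,G$ are uniformly Lipschitz. The driver $g$ is Lipschitz with constant $k_2(s-t)$ in its last two arguments, and with constant $k_1(s-t)$ in the other unknowns.
\item[(iii)] $|L_i(s,t)|\leq k_i(s-t)$, $|\ell_1(t)|\leq k_2(T-t)$, and $\ell_2$ is bounded.
\item[(iv)] $\varphi\in\bA(\bR^n)$, $\psi(\cdot,0,0)\in\bL(\bR^n)$, and $\varphi_T,G(0)\in L^2(\cF_T;\bR^n)$. The maps $b,\sigma,b_T,\sigma_T,g$ vanish when the unknowns vanish.
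\end{itemize}
\end{assum}

The last requirement is a normalization, since values at the origin can be moved into the free terms.

\begin{defi}
Let $\mathcal{E}:=\bA(\bR^n)\times L^2(\cF_T;\bR^n)\times\bL(\bR^n)$. With $u=(X,\xi,\Psi)\in\mathcal{E}$ we associate
\begin{equation*}
Y(t):=\bE_t[\Psi(t)],\qquad Z(t,s):=D_s\Psi(t),\qquad\eta:=G(\xi).
\end{equation*}
If these satisfy \eqref{FBSVIE} a.s.\ for a.e.\ $t$, we call $(X,\xi,Y,Z)$ an \emph{adapted M-solution}.
\end{defi}

The pairs $(Y,Z)$ obtained in this way are exactly the square-integrable adapted pairs with $Y(t)=\bE[Y(t)]+\int^t_0Z(t,s)\rd W(s)$, as in \cite{Yo08}. One recovers $\Psi$ from $\Psi(t)=Y(t)+\int^T_tZ(t,s)\rd W(s)$.

For two elements of $\mathcal{E}$, a hat denotes the difference of the corresponding quantities. For example, $\hat b(t,s)=b(t,s,\Theta(s),Y(s))-b(t,s,\Theta'(s),Y'(s))$.

\begin{assum}\label{assum: monotone}
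There is $\mu>0$ such that, for any two elements of $\mathcal{E}$, we have $\bE\langle\hat\xi,\hat\eta\rangle\geq\mu\|\hat\eta\|^2_\Omega$ and
\begin{equation}\label{monotone}
\begin{split}
\bE\int^T_0\Bigl\{&\int^T_t\bigl(\langle\hat b(s,t),\hat Y(s)\rangle+\langle\hat\sigma(s,t),\hat Z(s,t)\rangle\bigr)\rd s+\langle\hat b_T(t),\hat\eta\rangle+\langle\hat\sigma_T(t),D_t\hat\eta\rangle\\
&-\Bigl\langle\hat\psi(t)+\int^T_t\hat g(t,s)\rd s,\hat X(t)\Bigr\rangle\Bigr\}\rd t\leq-\mu\|\hat X\|^2.
\end{split}
\end{equation}
\end{assum}

The first condition holds if $G$ is the Lipschitz gradient of a convex function. The second is a stochastic analogue of the non-local monotonicity of \cite{LiWaYo24}. Example~\ref{exam: pointwise} gives a pointwise condition which implies it.

\begin{theo}\label{theo: monotone}
Under Assumptions~\ref{assum: Lipschitz} and \ref{assum: monotone}, FBSVIE~\eqref{FBSVIE} has a unique adapted M-solution.
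\end{theo}

\begin{proof}
For $u\in\mathcal{E}$, let $\Phi_1(u)$ and $\Phi_2(u)$ be the right-hand sides of the equations for $X$ and $\xi$. Let $\Phi_3(u)$ be the right-hand side of the equation for $Y$ without its stochastic integral. Since $Z(s,t)=D_tY(s)$ for $t<s$, Lemma~\ref{lemm: Young} and the Cauchy--Schwarz inequality show that $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ is a Lipschitz map of $\mathcal{E}$. Its fixed points are the adapted M-solutions. It remains to verify \eqref{apriori}, with
\begin{equation}\label{residual}
\hat X=\gamma\hat\Phi_1+r_1,\qquad\hat\xi=\gamma\hat\Phi_2+r_2,\qquad\hat\Psi=\gamma\hat\Phi_3+r_3.
\end{equation}

\emph{Step 1: duality.} By \eqref{orth} and Fubini's theorem, the left-hand side of \eqref{monotone} equals
\begin{equation*}
\langle\hat\Phi_1,\hat Y\rangle_\bL+\bE\langle\hat\Phi_2,\hat\eta\rangle-\langle\hat\Phi_3,\hat X\rangle_\bL.
\end{equation*}
Multiply by $\gamma$ and insert \eqref{residual}. As $\hat X$ is adapted, $\langle\hat X,\hat\Psi\rangle_\bL=\langle\hat X,\hat Y\rangle_\bL$, and these two terms cancel. We obtain
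\begin{equation*}
\gamma\mu\|\hat X\|^2+\mu\|\hat\eta\|^2_\Omega\leq\langle r_1,\hat Y\rangle_\bL+\bE\langle r_2,\hat\eta\rangle-\langle r_3,\hat X\rangle_\bL\leq C\|r\|\|\hat u\|.
\end{equation*}
Since $\gamma^2\leq\gamma$, it follows that
\begin{equation}\label{step1}
\gamma\|\hat X\|+\|\hat\eta\|_\Omega\leq C\|r\|^{1/2}\|\hat u\|^{1/2}.
\end{equation}

\emph{Step 2: the backward equation.} Fix $t$. Split $\hat g(t,s)$ into the increment due to the argument $Z(t,s)$ and the remainder. The first part is adapted in $s$ and bounded by $k_2(s-t)|D_s\hat\Psi(t)|$. Lemma~\ref{lemm: z} therefore bounds $\|\hat\Psi(t)\|_\Omega$ by $C$ times the $L^2(\Omega)$-norm of
\begin{equation*}
|r_3(t)|+|\hat\eta|+\gamma|\hat\Theta(t)|+\int^T_t\bigl\{k_1(s-t)(\gamma|\hat\Theta(s)|+|\hat Y(s)|)+k_2(s-t)|D_t\hat Y(s)|\bigr\}\rd s.
\end{equation*}
Let $\lambda=-2\beta<0$ and $\kappa(\beta):=[k_1]_1(\beta)+[k_2]_2(\beta)$. Apply Lemma~\ref{lemm: Young} to this expression and to $\hat P$ and $\hat Q$. This gives
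\begin{equation*}
\|\hat\Psi\|_\lambda\leq C\kappa(\beta)\|\hat\Psi\|_\lambda+C_\beta\bigl(\|r\|+\|\hat\eta\|_\Omega+\gamma\|\hat X\|\bigr),
\end{equation*}
with $C$ independent of $\beta$. For large $\beta$ the first term is absorbed, so that
\begin{equation}\label{step2}
\|\hat\Psi\|\leq C\bigl(\|r\|+\|\hat\eta\|_\Omega+\gamma\|\hat X\|\bigr).
\end{equation}

\emph{Step 3: conclusion.} The maps $\Phi_1,\Phi_2$ depend on $\xi$ only through $\eta$. Hence \eqref{residual} yields
\begin{equation*}
\|\hat X\|+\|\hat\xi\|_\Omega\leq C\bigl(\|r\|+\gamma\|\hat X\|+\|\hat\Psi\|+\|\hat\eta\|_\Omega\bigr).
\end{equation*}
With \eqref{step1} and \eqref{step2} we get $\|\hat u\|\leq C\|r\|+C\|r\|^{1/2}\|\hat u\|^{1/2}$, uniformly in $\gamma$. This implies \eqref{apriori}, and Lemma~\ref{lemm: continuation} applies.
\end{proof}

\begin{exam}\label{exam: pointwise}
Let $K_i(t,s)$ be matrices which are adapted in $s$ and bounded by $k_i(t-s)$. Let $f,b^0,\sigma^0$ be adapted and uniformly Lipschitz functions of $\theta=(x,p,q)$. Take
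\begin{equation*}
b=K_1(t,s)b^0(s,\theta),\quad\sigma=K_2(t,s)\sigma^0(s,\theta),\quad b_T=\ell_1^\top b^0,\quad\sigma_T=\ell_2^\top\sigma^0,\quad L_i=K_i^\top,\quad\psi=f,\quad g=0.
\end{equation*}
Conditioning on $\cF_t$ turns the left-hand side of \eqref{monotone} into $\bE\int^T_0\{\langle\hat b^0,\hat P\rangle+\langle\hat\sigma^0,\hat Q\rangle-\langle\hat f,\hat X\rangle\}\rd t$. Thus \eqref{monotone} follows from
\begin{equation*}
\langle\hat f,\hat x\rangle-\langle\hat b^0,\hat p\rangle-\langle\hat\sigma^0,\hat q\rangle\geq\mu|\hat x|^2,
\end{equation*}
which is a condition of the type used for FBSDEs in \cite{PeWu99}. No sign or smoothness of the kernels is needed. The fractional kernels $(t-s)^{\alpha-1}$ with $\alpha\in(\frac12,1)$ are included.
\end{exam}

\subsection{A sufficient condition for convolution kernels}

We return to \eqref{model}, with values in $H$ and with no relation between the forward and backward kernels. Fix real-valued kernels $K_1,L_1\in L^{1,*}$ and $K_2,L_2\in L^{2,*}$. For an adapted $H^3$-valued process $v=(f,b,\sigma)$, define $\cH v=(X,P,Q)$ by
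\begin{gather*}
X(t)=\int^t_0K_1(t-s)b(s)\rd s+\int^t_0K_2(t-s)\sigma(s)\rd W(s),\\
P(t)=\bE_t\Bigl[\int^T_tL_1(s-t)f(s)\rd s\Bigr],\qquad Q(t)=\int^T_tL_2(s-t)D_tf(s)\rd s.
\end{gather*}
By Lemma~\ref{lemm: Young}, $\cH$ is bounded on $\bA_\lambda(H^3)$ if $T<\infty$, or if $T=\infty$ and
\begin{equation}\label{infinite}
[K_i]_i(\tfrac\lambda2)+[L_i]_i(-\tfrac\lambda2)<\infty,\quad i=1,2.
\end{equation}
Collecting the three coefficients in a map $F$ and allowing a general free term $\Theta_0$, we write \eqref{model} as
\begin{equation}\label{convolution}
\Theta=\Theta_0+\cH[F(\cdot,\Theta(\cdot))].
\end{equation}

The class of coefficients is described by a real quadratic form in $\theta=(x,p,q)$ and $v=(f,b,\sigma)$. We extend such a form to $H$-valued arguments by reading products as inner products.

\begin{assum}\label{assum: form}
$\Gamma(\theta,v)=\Gamma_1(x,p,f,b)+\Gamma_2(q,\sigma)$ for quadratic forms $\Gamma_1,\Gamma_2$, and $\Gamma(\theta,0)\geq0\geq\Gamma(0,v)$ for all $\theta,v$.
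\end{assum}

This assumption is in force for the rest of the section. Put $\Gamma^\ep(\theta,v):=\Gamma(\theta,v)-\ep|v|^2$, and split it as $\Gamma^\ep_1+\Gamma^\ep_2$ in the same way. For $\ep>0$, let $\cC_\ep(\Gamma)$ be the set of adapted maps $F:\Omega\times(0,T)\times H^3\to H^3$ such that $F(\cdot,0)\in\bA_\lambda(H^3)$ and
\begin{equation*}
\Gamma^\ep\bigl(\theta-\theta',F(t,\theta)-F(t,\theta')\bigr)\geq0\quad\text{for all }t,\theta,\theta'.
\end{equation*}
Put $\cC(\Gamma):=\bigcup_{\ep>0}\cC_\ep(\Gamma)$. Since $\Gamma^\ep(0,v)\leq-\ep|v|^2$, these maps are uniformly Lipschitz. Since $\Gamma^\ep(\theta,\cdot)$ is concave and nonnegative at $0$, the set $\cC_\ep(\Gamma)$ is stable under multiplication by $\gamma\in[0,1]$.

We now introduce a deterministic model. A \emph{datum of length} $S\in(0,\infty)$ is a triple $a=(f,b,\sigma)\in L^2(0,S;H)^2\times H$. Its outputs are
\begin{equation*}
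x(t)=K_2(t)\sigma+\int^t_0K_1(t-s)b(s)\rd s,\quad p(t)=\int^S_tL_1(s-t)f(s)\rd s,\quad q=\int^S_0L_2(s)f(s)\rd s.
\end{equation*}
We attach to it the finite signed measure
\begin{equation*}
\nu^\ep_a(\mathrm{d}t):=\Gamma^\ep_1(x(t),p(t),f(t),b(t))\1_{(0,S)}(t)\rd t+\Gamma^\ep_2(q,\sigma)\,\delta_0(\mathrm{d}t),
\end{equation*}
where $\delta_0$ is the Dirac mass at $0$. Consider the following property.
\begin{itemize}
\item[(D$_{\ep,\lambda}$)] $\int e^{-\lambda t}\nu^\ep_a(\mathrm{d}t)\leq0$ for every real-valued datum $a$ of every length.
\end{itemize}
By summing over coordinates, (D$_{\ep,\lambda}$) implies the same inequality for $H$-valued data.

\begin{lemm}\label{lemm: decomposition}
Let $T<\infty$, $w\in L^\infty(0,T)$ and $v=(f,b,\sigma)\in\bA(H^3)$. Define the datum $\bar a:=(\bE[f],\bE[b],0)$ of length $T$, and the random data $a_r:=(D_rf(r+\cdot),D_rb(r+\cdot),\sigma(r))$ of length $T-r$. Then
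\begin{equation}\label{decomposition}
\bE\int^T_0w\,\Gamma^\ep(\cH v,v)\rd t=\int_{(0,T)}w\rd\nu^\ep_{\bar a}+\bE\int^T_0\int_{[0,T-r)}w(r+\tau)\,\nu^\ep_{a_r}(\mathrm{d}\tau)\rd r.
\end{equation}
\end{lemm}

\begin{proof}
Let $(X,P,Q)=\cH v$. The first two outputs of $\bar a$ are $\bE[X]$ and $\bE[P]$. By the stochastic Fubini theorem, for a.e.\ $r<t$,
\begin{equation*}
D_rX(t)=K_2(t-r)\sigma(r)+\int^t_rK_1(t-s)D_rb(s)\rd s,\qquad D_rP(t)=\int^T_tL_1(s-t)D_rf(s)\rd s.
\end{equation*}
Hence the outputs of $a_r$ are $D_rX(r+\cdot)$, $D_rP(r+\cdot)$ and $Q(r)$. Apply \eqref{orth} to each inner product in $\bE[\Gamma^\ep_1(X,P,f,b)(t)]$ and integrate against $w$. This produces the absolutely continuous parts on the right-hand side of \eqref{decomposition}. The term $\Gamma^\ep_2(Q(r),\sigma(r))$ is the atom of $\nu^\ep_{a_r}$.
\end{proof}

\begin{prop}\label{prop: sufficient}
Suppose that {\rm(D$_{\ep,\lambda}$)} holds. Let $T<\infty$, or let $T=\infty$ and assume \eqref{infinite}. Then, for all $F\in\cC_{2\ep}(\Gamma)$ and $\Theta_0\in\bA_\lambda(H^3)$, FBSVIE~\eqref{convolution} has a unique solution in $\bA_\lambda(H^3)$.
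\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{negative}
\bE\int^T_0e^{-\lambda t}\Gamma^\ep(\cH v,v)\rd t\leq0,\qquad v\in\bA_\lambda(H^3).
\end{equation}
For $T<\infty$, this follows from \eqref{decomposition} with $w(t)=e^{-\lambda t}$. Indeed, the atom of $\nu^\ep_{\bar a}$, which is omitted there, is $\Gamma_2(q,0)\geq0$. For $T=\infty$, apply the finite horizon case to $v\1_{(0,T')}$ and let $T'\to\infty$.

Solutions of \eqref{convolution} correspond bijectively to fixed points of $\Phi(v):=F(\cdot,\Theta_0+\cH v)$. Let $\hat v=v-v'$ and $r=\hat v-\gamma\{\Phi(v)-\Phi(v')\}$. Since $\gamma F\in\cC_{2\ep}(\Gamma)$,
\begin{equation*}
\ep|\hat v-r|^2\leq\Gamma^\ep(\cH\hat v,\hat v-r)\leq\Gamma^\ep(\cH\hat v,\hat v)+C|r|\bigl(|\cH\hat v|+|\hat v|+|r|\bigr).
\end{equation*}
Integrating and using \eqref{negative}, we find $\ep\|\hat v-r\|^2_\lambda\leq C\|r\|_\lambda(\|\hat v\|_\lambda+\|r\|_\lambda)$. This implies \eqref{apriori}, and Lemma~\ref{lemm: continuation} applies.
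\end{proof}

\subsection{Necessity of the condition}

\begin{defi}
We say that $\cC(\Gamma)$ is \emph{well-posed} if \eqref{convolution} has a unique solution in $\bA(H^3)$ for every $T<\infty$, every $H$, every $F\in\cC(\Gamma)$ and every $\Theta_0\in\bA(H^3)$.
\end{defi}

We first show that well-posedness produces a deterministic weight on each finite horizon.

\begin{lemm}\label{lemm: multiplier}
Suppose that $\cC(\Gamma)$ is well-posed, and fix $\ep>0$ and $T<\infty$. There is a nonnegative $w\in L^\infty(0,T)$, with positive integral over every subinterval, such that
\begin{equation}\label{multiplier}
\int^T_0(\phi*\nu^\ep_a)(t)\,w(t)\rd t\leq0
\end{equation}
for every real-valued datum $a$ of length $S<T$ and every nonnegative $\phi\in C_c((0,T-S))$.
\end{lemm}

\begin{proof}
For $v\in\bA(H^3)$, write $G_v:=\Gamma^\ep(\cH v,v)$ and $g_v(t):=\bE[G_v(t)]$. Both are additive under orthogonal direct sums of state spaces. Let $(\cdot)^-$ denote the negative part.

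\emph{Step 1.} We show that there is $c>0$, independent of $H$, such that
\begin{equation}\label{pathwise}
\bE\int^T_0G_v(t)^-\rd t\geq c\|v\|^2.
\end{equation}
Completing the square in $v$ and using Assumption~\ref{assum: form}, we can write
\begin{equation*}
\Gamma^\ep(\theta,v)=|M_1\theta|^2-|M_2(v-M_3\theta)|^2
\end{equation*}
with $3\times3$ matrices $M_i$, of which $M_2$ is invertible. Given $v$, put $\beta:=M_1\cH v$ and $\alpha:=M_2(v-M_3\cH v)$. Define an adapted process of contractions of $H^3$ by
\begin{equation*}
J:=\min\{1,|\beta|/|\alpha|\}\,|\beta|^{-2}\langle\beta,\cdot\rangle\,\alpha,
\end{equation*}
with $J:=0$ if $\alpha=0$ or $\beta=0$. The linear map $F_v:=M_3+M_2^{-1}JM_1$ belongs to $\cC_\ep(\Gamma)$, and
\begin{equation*}
|M_2(v-F_v\cH v)|^2=|\alpha-J\beta|^2=\max\{|\alpha|-|\beta|,0\}^2\leq G_v^-.
\end{equation*}

If \eqref{pathwise} fails, there are spaces $H_k$ and processes $v_k$ with $\|v_k\|=1$ and $\|v_k-F_{v_k}\cH v_k\|\to0$. The linear map $F:=\bigoplus_kF_{v_k}$, for the state space $\bigoplus_kH_k$, belongs to $\cC_\ep(\Gamma)$. By well-posedness and the open mapping theorem, $I-\cH F$ has a bounded inverse. Then so does $I-F\cH$, namely $I+F(I-\cH F)^{-1}\cH$. This contradicts the choice of $v_k$.

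\emph{Step 2.} We strengthen \eqref{pathwise} to
\begin{equation}\label{mean}
\int^T_0g_v(t)^-\rd t\geq c\|v\|^2.
\end{equation}
Let $\rho_1,\rho_2,\dots$ be the Rademacher functions on $(0,T)$. Each $W^k:=\int^\cdot_0\rho_k\rd W$ is a Brownian motion generating the same filtration as $W$. Let $U_k$ be the substitution of $W^k$ for $W$ in a random variable. It preserves laws, commutes with $\bE_t$, and satisfies $D_tU_k\zeta=\rho_k(t)U_kD_t\zeta$.

If $\cH v=(X,P,Q)$ and $v^k:=(U_kf,U_kb,\rho_kU_k\sigma)$, then $\cH v^k=(U_kX,U_kP,\rho_kU_kQ)$. Because $\Gamma=\Gamma_1+\Gamma_2$, the signs cancel and $G_{v^k}=U_kG_v$. Applying \eqref{pathwise} to $N^{-1/2}(v^1,\dots,v^N)$, with state space $H^N$, we get
\begin{equation}\label{average}
\bE\int^T_0\Bigl(\frac1N\sum^N_{k=1}U_kG_v(t)\Bigr)^-\rd t\geq c\|v\|^2.
\end{equation}

We claim that $\frac1N\sum^N_{k=1}U_k\zeta\to\bE[\zeta]$ in $L^1$ for every $\zeta\in L^1(\cF_T)$. By density, it suffices to take $\zeta=\exp(\int^T_0h\rd W-\frac12\int^T_0h^2\rd t)$ with $h$ bounded and deterministic. In that case
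\begin{equation*}
\mathrm{Cov}(U_j\zeta,U_k\zeta)=\exp\Bigl(\int^T_0h^2\rho_j\rho_k\rd t\Bigr)-1.
\end{equation*}
The functions $\rho_j\rho_k$, $j<k$, are orthogonal. By Bessel's inequality, these covariances are square summable over $j<k$. Hence the variance of the average is $O(1/N)$, which proves the claim. Letting $N\to\infty$ in \eqref{average}, with dominated convergence in $t$, gives \eqref{mean}.

\emph{Step 3.} The set $\mathcal{K}:=\{g_v\,|\,v\in\bA((\ell^2)^3),\ \|v\|=1\}\subset L^1(0,T)$ is convex, since $\ell^2\oplus\ell^2\cong\ell^2$. By \eqref{mean}, its distance from the cone of nonnegative functions is at least $c$. The Hahn--Banach theorem gives $w\in L^\infty(0,T)$ such that $\int^T_0w(h-g)\rd t\geq c$ for all $g\in\mathcal{K}$ and all integrable $h\geq0$. Thus $w\geq0$ and
\begin{equation}\label{separation}
\int^T_0wg_v\rd t\leq-c\|v\|^2\quad\text{for all }v.
\end{equation}
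If $v\neq0$ is supported in an interval, then $g_v\geq0$ outside that interval. So \eqref{separation} prevents $w$ from vanishing a.e.\ on it.

Finally, let $a=(f,b,\sigma)$ and $\phi$ be as in the statement. Extend $f,b$ by zero and take
\begin{equation*}
v(t):=\Bigl(\int^t_0\sqrt{\phi(r)}f(t-r)\rd W(r),\ \int^t_0\sqrt{\phi(r)}b(t-r)\rd W(r),\ \sqrt{\phi(t)}\,\sigma\Bigr).
\end{equation*}
In Lemma~\ref{lemm: decomposition} we have $\bar a=0$, and $a_r$ is $\sqrt{\phi(r)}$ times the extension of $a$. The extension does not change $\nu^\ep_a$ on $[0,S]$, and it adds the density $\Gamma_1(x,0,0,0)\geq0$ beyond $S$. Hence \eqref{decomposition} and \eqref{separation} imply \eqref{multiplier}.
\end{proof}

To let $T\to\infty$, we need to control the growth of these weights in both directions. We say that there is \emph{forward coupling} if $\Gamma$ depends on $x$ and $(K_1,K_2)\neq0$. We say that there is \emph{backward coupling} if $\Gamma$ depends on $p$ and $L_1\neq0$, or if $\Gamma$ depends on $q$ and $L_2\neq0$.

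\begin{lemm}\label{lemm: tests}
Fix $\ep>0$.
\begin{itemize}
\item[\rm(i)] If there is forward coupling, there are $0<h<h'<S$ and a real-valued datum $a$ of length $S$ such that $\nu^\ep_a$ is nonnegative outside $[0,h]$ and $\nu^\ep_a([h',S])>0$.
\item[\rm(ii)] If there is backward coupling, there are $0<h<h'<S$ and a real-valued datum $a$ of length $S$ such that $\nu^\ep_a$ is nonnegative outside $[h',S]$ and $\nu^\ep_a([0,h])>0$.
\end{itemize}
\end{lemm}

\begin{proof}
By Assumption~\ref{assum: form}, the density of $\nu^\ep_a$ is nonnegative wherever $f=b=0$, and its atom is nonnegative if $\sigma=0$.

(i) Take $a'=(0,0,1)$ if $K_2\neq0$, and $a'=(0,\1_{(0,h)},0)$ otherwise. Its first output is $x'(t)=K_2(t)$ or $x'(t)=\int^t_{t-h}K_1$, respectively, for $t>h$. Its other outputs vanish. For suitable $h<h'<S$, there is a set $E\subset[h',S]$ of positive measure on which $|x'|$ is bounded away from zero. Write
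\begin{equation*}
\Gamma^\ep_1(x,p,f,b)=\alpha x^2+2x(c_0p+c_1f+c_2b)+\Gamma^\ep_1(0,p,f,b),\qquad\alpha\geq0.
\end{equation*}
If $\alpha>0$, take $a=a'$. If $\alpha=0$, then $c_0=0$ because $\Gamma(\theta,0)\geq0$, and so $(c_1,c_2)\neq0$. In this case take
\begin{equation*}
a=a'+\kappa\bigl(c_1\,\mathrm{sgn}(x')\1_E,\ c_2\,\mathrm{sgn}(x')\1_E,\ 0\bigr).
\end{equation*}
The outputs change by $O(\kappa)$ uniformly, since $K_1,L_1$ are locally integrable. The density on $E$ is therefore $2\kappa(c_1^2+c_2^2)|x'|+O(\kappa^2)$, uniformly on $E$. It is positive for small $\kappa>0$.

(ii) Let $i=1$ or $i=2$ according to which kind of backward coupling is present. Choose $0<h'<S$ with $\int^S_{h'}L_i\neq0$, and let $a'=(\1_{(h',S)},0,0)$, with outputs $(0,p',q')$. If $i=1$, then $p'$ is continuous and $p'(0)\neq0$. We argue as in (i), with $x$ and $p$ interchanged and with $E=[0,h]$ for small $h$. If $i=2$, then $q'\neq0$. As $\Gamma_2$ depends on $q$ and $\Gamma_2(q',0)\geq0$, there is $\sigma$ with $\Gamma^\ep_2(q',\sigma)>0$. We take $a=(\1_{(h',S)},0,\sigma)$.
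\end{proof}

We can now prove the criterion.

\begin{theo}\label{theo: criterion}
The class $\cC(\Gamma)$ is well-posed if and only if, for every $\ep>0$, there is $\lambda\in\bR$ for which {\rm(D$_{\ep,\lambda}$)} holds.
\end{theo}

\begin{proof}
Sufficiency is Proposition~\ref{prop: sufficient}. Suppose that $\cC(\Gamma)$ is well-posed, and fix $\ep>0$.

\emph{Step 1: one-sided coupling.} If there is no forward coupling, then for every datum $a$,
\begin{equation*}
\int e^{-\lambda t}\rd\nu^\ep_a\leq C\Bigl(\int^S_0e^{-\lambda t}p^2\rd t+q^2\Bigr)-\frac\ep2\Bigl(\int^S_0e^{-\lambda t}(f^2+b^2)\rd t+\sigma^2\Bigr),
\end{equation*}
where $C$ depends only on $\Gamma$ and $\ep$. The first bracket is at most $\sum_i[L_i]_i(-\frac\lambda2)^2\int^S_0e^{-\lambda t}f^2\rd t$. So (D$_{\ep,\lambda}$) holds for sufficiently negative $\lambda$. If there is no backward coupling, the first bracket is replaced by $\int^S_0e^{-\lambda t}x^2\rd t$. This is at most $\sum_i[K_i]_i(\frac\lambda2)^2$ times the second bracket, so (D$_{\ep,\lambda}$) holds for large $\lambda$. From now on we assume that both couplings are present.

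\emph{Step 2: a cone of weights.} Let $\cW$ be the set of nonnegative Radon measures $m$ on $\bR$ such that
\begin{equation}\label{cone}
\int(\phi*\nu^\ep_a)\rd m\leq0
\end{equation}
for all real-valued data $a$ and all nonnegative $\phi\in C_c(\bR)$. It is a vaguely closed convex cone, invariant under translations. By monotone approximation, \eqref{cone} extends to indicators $\phi$ of bounded open intervals.

Use $\phi=\1_{(0,R)}$ with the datum of Lemma~\ref{lemm: tests} (i), and $\phi=\1_{(-R,0)}$ with that of (ii). With the respective values of $h,h',S$, we obtain, for all $R>0$,
\begin{equation*}
m((S,R+h'))\leq C\,m((0,R+h)),\qquad m((h-R,0))\leq C\,m((h'-R,S)).
\end{equation*}
Each inequality extends a bound on the mass by the distance $h'-h$. Let $R_0$ be the larger of the two lengths $S$. By induction, there are constants $C_R$, independent of $m$, such that
\begin{equation}\label{Harnack}
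m([-R,R])\leq C_R\,m([-R_0,R_0]),\qquad R>0.
\end{equation}
Fix a nonnegative $\chi\in C_c(\bR)$ equal to $1$ on $[-R_0,R_0]$. By \eqref{Harnack}, $\int\chi\rd m>0$ for every nonzero $m\in\cW$, and the convex set $\cW_1:=\{m\in\cW\,|\,\int\chi\rd m=1\}$ is vaguely compact.

The set $\cW_1$ is nonempty. To see this, translate the weight of Lemma~\ref{lemm: multiplier} to $(-T/2,T/2)$, regard it as a measure $m_T$, and normalize it so that $\int\chi\rd m_T=1$. For a fixed datum, \eqref{cone} holds for $m_T$ and all $\phi$ supported in a given bounded interval, once $T$ is large. Hence \eqref{Harnack} holds for $m_T$, for each fixed $R$, once $T$ is large. A vague limit point of $m_T$ as $T\to\infty$ therefore exists and belongs to $\cW_1$.

\emph{Step 3: an exponential weight.} Let $\tau_s$ be translation by $s$. The map $m\mapsto\tau_1m/\int\chi\rd(\tau_1m)$ is continuous from $\cW_1$ to itself. By the Schauder--Tychonoff theorem, there are $m\in\cW_1$ and $\lambda\in\bR$ with $\tau_1m=e^\lambda m$. This means that $m(\mathrm{d}t)=e^{-\lambda t}\pi(\mathrm{d}t)$ for a nonzero $1$-periodic measure $\pi$. The cone $\cW$ then contains
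\begin{equation*}
\int^1_0e^{-\lambda s}\tau_sm\rd s=\pi([0,1))\,e^{-\lambda t}\rd t.
\end{equation*}
For this measure, \eqref{cone} reads $\int\phi(t)e^{-\lambda t}\rd t\cdot\int e^{-\lambda t}\rd\nu^\ep_a\leq0$. This is (D$_{\ep,\lambda}$).
\end{proof}

\begin{rem}
Necessity is proved for well-posedness in all Hilbert state spaces. We do not claim it in a fixed finite dimension. Theorem~\ref{theo: equilibrium} below exhibits a related class for which the dimension matters.
\end{rem}

\subsection{Examples}

First take $\Gamma(\theta,v)=xf-pb-q\sigma$. Then $\cC(\Gamma)$ consists of the coefficients satisfying
\begin{equation}\label{cocoercive}
\langle\hat f,\hat x\rangle-\langle\hat b,\hat p\rangle-\langle\hat\sigma,\hat q\rangle\geq\ep\bigl(|\hat f|^2+|\hat b|^2+|\hat\sigma|^2\bigr)
\end{equation}
for some $\ep>0$. This includes all Lipschitz coefficients for which the left-hand side is at least $\mu|\hat\theta|^2$ with $\mu>0$, which is the condition of Hu and Peng~\cite{HuPe95}.

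\begin{coro}\label{coro: rigidity}
Suppose that $(K_1,K_2)\neq0$ and $(L_1,L_2)\neq0$. The class \eqref{cocoercive} is well-posed if and only if there is $\lambda\in\bR$ such that $L_i(\tau)=e^{-\lambda\tau}K_i(\tau)$ a.e., for $i=1,2$. In that case, if also $[K_1]_1(\frac\lambda2)+[K_2]_2(\frac\lambda2)<\infty$, then \eqref{convolution} is uniquely solvable in $\bA_\lambda(H^3)$ for $T=\infty$.
\end{coro}

\begin{proof}
Put $R_i(\tau):=e^{-\lambda\tau}K_i(\tau)-L_i(\tau)$. By Fubini's theorem,
\begin{equation}\label{bilinear}
\int e^{-\lambda t}\rd\nu^0_a=\int^S_0f(t)\Bigl\{R_2(t)\sigma+\int^t_0R_1(t-s)e^{-\lambda s}b(s)\rd s\Bigr\}\rd t.
\end{equation}
If $R_1=R_2=0$, then (D$_{\ep,\lambda}$) holds for all $\ep>0$, and Proposition~\ref{prop: sufficient} applies.

Conversely, suppose that the class is well-posed. For $\ep\in(0,1]$, let $\lambda_\ep$ be given by Theorem~\ref{theo: criterion}. Then (D$_{1,\lambda_\ep}$) holds as well. For the two data of Lemma~\ref{lemm: tests} with $\ep=1$, the integral $\int e^{-\lambda t}\rd\nu^1_a$ is positive as $\lambda\to-\infty$ and as $\lambda\to\infty$, respectively. Hence $(\lambda_\ep)$ is bounded. At a limit point $\lambda$ as $\ep\downarrow0$, the expression \eqref{bilinear} is nonpositive for all data. Being linear in $f$, it vanishes identically. This forces $R_1=R_2=0$.
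\end{proof}

\begin{exam}
Let $K_2=L_2=0$, $K_1,L_1\geq0$, and $\Gamma(\theta,v)=\kappa^2|\theta|^2-|v|^2$ with $\kappa>0$. Then $\cC(\Gamma)$ consists of the maps with Lipschitz constant less than $\kappa$. Convolution with a nonnegative kernel has norm on $L^2(0,\infty)$ equal to the integral of the kernel. By Theorem~\ref{theo: criterion}, the class is therefore well-posed if and only if
\begin{equation*}
\kappa\,\inf_{\rho\in\bR}\max\bigl\{[K_1]_1(\rho),\,[L_1]_1(-\rho)\bigr\}\leq1.
\end{equation*}
Thus the smallness condition supplied by Young's inequality is sharp for this class.
\end{exam}

\section{Time-inconsistent control problems with general discounting}\label{section: control}

Let $T<\infty$. A \emph{discount function} is a positive $C^1$ function $\delta(t,s)$ on $\{0\leq t\leq s\leq T\}$ with $\delta(t,t)=1$. We call it \emph{time-consistent} if $\delta(t,s)=\delta(0,s)/\delta(0,t)$ for all $t\leq s$. Among functions of $s-t$, only exponentials have this property (cf.\ Strotz~\cite{St55}).

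Consider a state in $\bR^n$ with dynamics
\begin{equation*}
\mathrm{d}X=(A_1X+B_1\alpha+c_1)\rd t+(A_2X+B_2\alpha+c_2)\rd W,
\end{equation*}
where $\alpha$ is the control, $A_i,B_i$ are bounded and adapted, and $c_i\in\bA(\bR^n)$. The cost seen at time $t$ is
\begin{equation*}
\bE_t\Bigl[\delta(t,T)h_T(X(T))+\int^T_t\delta(t,s)\{h(s,X(s))+l(s,\alpha(s))\}\rd s\Bigr].
\end{equation*}
Here $h,h_T$ are convex with Lipschitz gradients $f,g$, and $l$ is uniformly strongly convex. All three may be random.

The first order condition for an open-loop equilibrium (see \cite{HuJiZh12,HuJiZh17,Ha21c}) requires $\alpha(t)$ to minimize $l(t,\cdot)+\langle B_1^\top P+B_2^\top Q,\cdot\rangle$, where $(P,Q)$ is the diagonal of the flow of adjoint processes. Denote this minimizer by $\alpha^*(t,P,Q)$, and put $b:=B_1\alpha^*+c_1$ and $\sigma:=B_2\alpha^*+c_2$. We arrive at the \emph{equilibrium system}
\begin{equation}\label{equilibrium}
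\begin{cases}
\mathrm{d}X=\{A_1X+b(t,P,Q)\}\rd t+\{A_2X+\sigma(t,P,Q)\}\rd W,\qquad X(0)=x_0,\\[1mm]
\displaystyle P(t)=\bE_t\Bigl[\delta(t,T)\Lambda(T,t)^\top g(X(T))+\int^T_t\delta(t,s)\Lambda(s,t)^\top f(s,X(s))\rd s\Bigr],
\end{cases}
\end{equation}
where $Q$ is the diffusion coefficient of $P$, and $\Lambda(\cdot,t)$ solves $\mathrm{d}\Lambda=A_1\Lambda\rd s+A_2\Lambda\rd W$ with $\Lambda(t,t)=I$. Our concern is the solvability of this system. A solution is an adapted triple such that $X,P$ are continuous with square-integrable suprema and $Q\in\bA(\bR^n)$.

\begin{assum}\label{assum: equilibrium}
The processes $A_1,A_2$ are bounded and adapted. The maps $f,b,\sigma$ are adapted, $g$ is $\cF_T$-measurable, and all four are square integrable at the origin. The maps $f,g$ are uniformly Lipschitz, and for some $\ep>0$,
\begin{equation*}
\langle\hat f,\hat x\rangle\geq0,\qquad\langle\hat g,\hat x\rangle\geq0,\qquad\langle\hat b,\hat p\rangle+\langle\hat\sigma,\hat q\rangle\leq-\ep(|\hat b|^2+|\hat\sigma|^2).
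\end{equation*}
\end{assum}

In the control problem, these inequalities follow from the convexity of $h,h_T$ and the strong convexity of $l$. The following lemma shows that $Q$ is well defined.

\begin{lemm}\label{lemm: BSDE}
Let $X$ be continuous and adapted, with square-integrable supremum. Define $P$ by the second line of \eqref{equilibrium}, and define $V$ by the same formula with $\partial_t\delta$ in place of $\delta$. Then $P$ is the first component of the solution of
\begin{equation}\label{BSDE}
\mathrm{d}P=-\{A_1^\top P+A_2^\top Q+f(t,X)-V\}\rd t+Q\rd W,\qquad P(T)=g(X(T)).
\end{equation}
\end{lemm}

\begin{proof}
Since $\bE_t|\Lambda(s,t)|^2\leq C$, we have $V\in\bA(\bR^n)$. The first component of the solution of the linear equation \eqref{BSDE} is
\begin{equation*}
\bE_t\Bigl[\Lambda(T,t)^\top g(X(T))+\int^T_t\Lambda(s,t)^\top\{f(s,X(s))-V(s)\}\rd s\Bigr].
\end{equation*}
Insert the definition of $V$, and use $\Lambda(r,s)\Lambda(s,t)=\Lambda(r,t)$ and $\int^r_t(\partial_t\delta)(s,r)\rd s=1-\delta(t,r)$. By Fubini's theorem, the result is $P(t)$.
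\end{proof}

\begin{theo}\label{theo: equilibrium}
Let $T<\infty$, and let $\delta$ be a discount function.
\begin{itemize}
\item[\rm(i)] If $n=1$ or $\delta$ is time-consistent, then \eqref{equilibrium} has a unique solution for every $x_0$ and all data satisfying Assumption~\ref{assum: equilibrium}.
\item[\rm(ii)] If $n\geq2$ and $\delta$ is not time-consistent, there are deterministic linear-quadratic data satisfying Assumption~\ref{assum: equilibrium} for which \eqref{equilibrium} has infinitely many solutions, and others for which it has none.
\end{itemize}
\end{theo}

\begin{proof}
(i) For $u\in\bA(\bR^{2n})$, let $X$ solve the forward equation with $u$ in place of $(b,\sigma)$. Let $(P,Q,V)$ be given by Lemma~\ref{lemm: BSDE}, and put $\Phi(u):=(b,\sigma)(\cdot,P,Q)$. By the standard estimates for linear forward and backward equations, $\Phi$ is Lipschitz. Its fixed points correspond to the solutions of \eqref{equilibrium}. We verify \eqref{apriori}. Hats denote differences, so that $\hat X(0)=0$ and $\hat u-r=\gamma(\hat b,\hat\sigma)$.

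\emph{Step 1: an energy estimate.} Let $\tau\leq T$ be a stopping time with $\hat X(\tau)=0$ on $\{\tau<T\}$, and write $\|\xi\|^2_{(\tau)}:=\bE\int^T_\tau|\xi|^2\rd t$. We have $|\hat V(s)|^2\leq C\,\bE_s[\sup_{t\geq s}|\hat X(t)|^2]$. Hence the standard estimates on $[\tau,T]$ give
\begin{equation}\label{standard}
\bE\Bigl[\1_{\{\tau<T\}}\sup_{t\in[\tau,T]}|\hat X(t)|^2\Bigr]+\|(\hat P,\hat Q)\|^2_{(\tau)}\leq C\|\hat u\|^2_{(\tau)}.
\end{equation}
Let $w$ be a positive deterministic $C^1$ function. It\^o's formula and \eqref{BSDE} yield
\begin{equation*}
0\leq\bE\bigl[\1_{\{\tau<T\}}w(T)\langle\hat X(T),\hat g\rangle\bigr]=\bE\int^T_\tau\Bigl\{w\langle\hat u,(\hat P,\hat Q)\rangle-w\langle\hat X,\hat f\rangle+\langle\hat X,w\hat V+w'\hat P\rangle\Bigr\}\rd s.
\end{equation*}
By Assumption~\ref{assum: equilibrium} and $\gamma\leq1$, we have $\langle\hat u-r,(\hat P,\hat Q)\rangle\leq-\ep|\hat u-r|^2$. Together with \eqref{standard}, this gives
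\begin{equation}\label{energy}
\|\hat u\|^2_{(\tau)}\leq C\|r\|^2+C\,\bE\int^T_\tau\langle\hat X,w\hat V+w'\hat P\rangle^+\rd s,
\end{equation}
with $C$ independent of $\tau$ and $\gamma$.

If $\delta$ is time-consistent, take $w=\delta(0,\cdot)$ and $\tau=0$. Then $w\hat V+w'\hat P=0$, and \eqref{apriori} follows.

\emph{Step 2: the scalar case.} Let $n=1$. Take $\rho:=\max(\partial_t\delta/\delta)$ and $w(t)=e^{-\rho t}$. With $k:=\rho\delta-\partial_t\delta\geq0$, we have
\begin{equation}\label{defect}
(w\hat V+w'\hat P)(s)=-w(s)\,\bE_s\Bigl[k(s,T)\Lambda(T,s)\hat g+\int^T_sk(s,t)\Lambda(t,s)\hat f(t)\rd t\Bigr].
\end{equation}
Define $\tau_s:=\inf\{t\geq s\,|\,\hat X(t)=0\}\wedge T$ and $N(s):=\|\hat u\|^2_{(\tau_s)}$. The function $N$ is nonincreasing, and $N(0)=\|\hat u\|^2$.

The continuous process $\hat X$ does not change sign on $[s,\tau_s]$, and $f,g$ are nondecreasing in $x$. Hence $\hat X(s)\hat f(t)\geq0$ for $t\in[s,\tau_s]$, and $\hat X(s)\hat g\geq0$ on $\{\tau_s=T\}$. Moreover $\Lambda>0$. Therefore, after multiplication by $\hat X(s)$, only the part of \eqref{defect} beyond $\tau_s$ can be positive. By the conditional Cauchy--Schwarz inequality,
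\begin{equation*}
\bigl(\hat X(w\hat V+w'\hat P)\bigr)^+(s)\leq C|\hat X(s)|\,\bE_s\Bigl[\1_{\{\tau_s<T\}}\sup_{t\in[\tau_s,T]}|\hat X(t)|^2\Bigr]^{1/2}.
\end{equation*}
Insert this into \eqref{energy} with $\tau=\tau_t\geq t$, and apply \eqref{standard} at $\tau_t$ and at $\tau_s$. We obtain
\begin{equation*}
N(t)\leq C\|r\|^2+CN(t)^{1/2}\Bigl(\int^T_tN(s)\rd s\Bigr)^{1/2}.
\end{equation*}
Thus $N(t)\leq C\|r\|^2+C\int^T_tN(s)\rd s$. Gronwall's inequality gives $\|\hat u\|^2=N(0)\leq C\|r\|^2$, which is \eqref{apriori}. Lemma~\ref{lemm: continuation} now proves (i).

(ii) It suffices to treat $n=2$. Let $e_1,e_2$ be the standard basis, and take $A_1=A_2=0$, $\sigma=0$, $g=0$ and $x_0=0$.

Since $\delta$ is not time-consistent, there is $a\in(0,T)$ such that $\delta(0,\cdot)$ and $\delta(a,\cdot)$ are linearly independent on $[a,T]$. Choose a continuous function $\phi$ with $\int^T_a\delta(0,s)\phi(s)\rd s=0$ and $\int^T_a\delta(a,s)\phi(s)\rd s=1$. Put
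\begin{equation*}
z(s):=\{e_1+\phi(s)e_2\}\1_{[a,T]}(s),\qquad P(t):=\int^T_t\delta(t,s)z(s)\rd s.
\end{equation*}
The vectors $P(0)$ and $P(a)$ are linearly independent. So there are $u_1,u_2\in\bR^2$ with
\begin{equation*}
u_1+u_2=e_1,\qquad\langle u_1,P(0)\rangle=\langle u_2,P(a)\rangle=-1.
\end{equation*}
Choose $\kappa\in(0,a/2)$ so small that $\langle u_i,P\rangle\leq-\frac12$ on $I_i$, where $I_1:=[0,\kappa]$ and $I_2:=[a-\kappa,a]$. Let
\begin{equation*}
u:=\kappa^{-1}(u_1\1_{I_1}+u_2\1_{I_2}),\qquad X(t):=\int^t_0u(s)\rd s.
\end{equation*}
Then $X=e_1$ on $[a,T]$. Define $B:=u/|\langle u,P\rangle|^{1/2}$ on $I_1\cup I_2$ and $B:=0$ elsewhere, and set
\begin{equation*}
b(t,p,q):=c_1(t)-B(t)B(t)^\top p,\qquad f(t,x):=z(t)z(t)^\top x.
\end{equation*}
These data satisfy Assumption~\ref{assum: equilibrium}. They come from a scalar control with $B_1=B$, $l=\frac12\alpha^2$ and $h=\frac12\langle z,x\rangle^2$. By construction, $-BB^\top P=u$ and $f(t,X(t))=z(t)$. Hence, for $c_1=0$, every multiple of $(X,P,0)$ solves \eqref{equilibrium}.

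Finally, consider the compact operator on $L^2(0,T;\bR^2)$ given by
\begin{equation*}
(\mathcal{T}y)(t):=B(t)B(t)^\top\int^T_t\delta(t,s)z(s)z(s)^\top\int^s_0y(r)\rd r\rd s.
\end{equation*}
We have shown that $(I+\mathcal{T})u=0$. By the Fredholm alternative, some $c_1\in L^2(0,T;\bR^2)$ lies outside the range of $I+\mathcal{T}$. For any solution of \eqref{equilibrium}, the function $y:=\bE[b(\cdot,P,Q)]$ satisfies $(I+\mathcal{T})y=c_1$. So there is no solution for this $c_1$.
\end{proof}

In the counterexample, the direction in which the control acts changes with time. If the control acts equally in all directions at quadratic cost, Young's inequality restores well-posedness in every dimension. The positivity used here is of the kind familiar from Zames and Falb~\cite{ZaFa68}.

\begin{prop}
Let Assumption~\ref{assum: equilibrium} hold with $A_1=A_2=0$, $b(t,p,q)=c_1(t)-p$ and $\sigma(t,p,q)=c_2(t)$. If $\delta(t,s)=d(s-t)$ with $d$ nonincreasing, then \eqref{equilibrium} has a unique solution for every $n$ and every $T<\infty$.
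\end{prop}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{theo: equilibrium} (i). Let $\bar P(t):=\bE_t[\hat g+\int^T_t\hat f(s)\rd s]$, and let $\bar Q$ be its diffusion coefficient. Then $\|(\bar P,\bar Q)\|\leq C\|\hat u\|$. By Fubini's theorem,
\begin{equation*}
\hat P(t)=\bar P(t)+\bE_t\Bigl[\int^T_td'(s-t)\bar P(s)\rd s\Bigr].
\end{equation*}
Since $\int^T_0|d'|=1-d(T)$, Lemma~\ref{lemm: Young} gives $\langle\hat P,\bar P\rangle_\bL\geq d(T)\|\bar P\|^2$ and $\|\hat P\|\leq2\|\bar P\|$. By It\^o's formula and $\hat u=r-\gamma(\hat P,0)$,
\begin{equation*}
0\leq\bE\langle\hat X(T),\hat g\rangle+\langle\hat X,\hat f\rangle_\bL=\langle\hat u,(\bar P,\bar Q)\rangle_\bL\leq C\|r\|\|\hat u\|-\gamma d(T)\|\bar P\|^2.
\end{equation*}
Hence $\|\hat u-r\|^2=\gamma^2\|\hat P\|^2\leq C\|r\|\|\hat u\|$. This implies \eqref{apriori}, and Lemma~\ref{lemm: continuation} applies.
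\end{proof}

\end{document}
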